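\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amssymb, mathrsfs}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Lie}{\mathscr{L}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\wh}{\widehat}

\title[Causal geometries and the Weyl tensor]{Causal geometries, the Weyl tensor, and completing the square}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of the theorem of Holland and Sparling that the Weyl tensor of a causal geometry is determined by its null cones. The tidal force is exhibited as the critical value of a quadratic function, and its behavior under a change of defining function then follows from the Leibniz rule. The argument holds in every signature and for every degree of homogeneity other than one. The Raychaudhuri--Sachs equation and the focusing of null geodesics follow from the same preliminary identities.
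\end{abstract}

\maketitle

\section{Introduction}
In 1918 Hermann Weyl isolated the part of the curvature of space-time that survives when lengths are forgotten and only the light cones are kept (Weyl \cite{Weyl}). This part has an optical meaning. A narrow beam of light is subject to a tidal force, whose trace focuses the beam and whose trace-free part, given by Weyl's tensor, shears it (Sachs \cite{Sachs}). The focusing, studied for matter by Raychaudhuri \cite{Raychaudhuri}, is the mechanism behind the singularity theorem of Penrose \cite{Penrose}.

Holland and Sparling \cite{HS}, led by examples from third-order differential equations and twistor theory, found that this picture does not require the cones to be quadratic. In their causal geometries the cones are the zero set of a function $G(x,v)$, homogeneous in the velocity $v$, with non-degenerate Hessian in $v$. Such a function determines a tidal force. Their main theorem says that its trace-free part, acting on the screen space, is unchanged when $G$ is multiplied by a factor that may depend on the velocity as well as the position. Their second result extends the Raychaudhuri--Sachs equation and the focusing effect.

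Several routes to the invariance theorem are known. The original one finds the change in the geodesic spray near the cones, deduces the change in the Ehresmann connection, and follows the resulting terms through the curvature. Minguzzi \cite{Minguzzi} treats factors that depend on position alone. Makhmali \cite{Makhmali} solves the equivalence problem for causal structures by Cartan's method, and recovers the Weyl tensor as one of the two essential invariants. Most recently, Inagaki, Javaloyes and Mar\c{c}al \cite{IJM} have proved the theorem for Lagrangians of degree two without comparing connections. They read the curvature of the Chern connection from the fourth-order Taylor coefficient of the squared norm of a Jacobi field, and use the fact that null geodesics change only by reparametrization (Javaloyes and Soares \cite{JS}). There is also a related principle, that reparametrizing a linear second-order system alters its curvature by a scalar. It goes back to Wilczynski \cite{Wilczynski}, and is developed for curves in Grassmannians by Agrachev and Zelenko \cite{AZ} and by \'Alvarez Paiva and Dur\'an \cite{AD}.

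The proof below works directly with the formula by which Holland and Sparling define the tidal force. Let $\GG_0$ be half the Hessian of $G$, and let $\GG_1,\GG_2$ be its first two Lie derivatives along the spray. The tidal force is the remainder left on completing the square in $\GG_2$. We observe that this remainder is a \emph{critical value} of $\GG_2$ on an affine space that depends only on the cones, so that it can be recognized without knowing the connection. On that space a change of $G$ can only rescale $\GG_2$ and add multiples of $\GG_1$ and $\GG_0$. The multiple of $\GG_1$ is absorbed in the square, and what is left over is pure trace. Thus the argument needs no transformation law for a connection, no Jacobi fields or Taylor expansions, and no comparison of the two sprays away from the cones.

The forms $\GG_i$ and the completed square come from \cite[Appendix B.2]{HS}, and the preparatory Lemmas \ref{structure}, \ref{tangency}, \ref{square} and \ref{change} are in substance also in \cite{HS}. The operator $\nabla$ that shortens their proofs is the dynamical covariant derivative of Lagrangian mechanics, and its compatibility with the Hessian is one of the Helmholtz conditions (Sarlet \cite{Sarlet}). The contribution of this note is Lemma \ref{critical} and its use in proving Theorem \ref{weyl}. The last section recovers the second result of \cite{HS} by the customary Riccati argument (compare \cite{Minguzzi}). No result of the papers just cited is assumed.

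\section{Null geodesic dynamics}
\subsection{The cones and the umbral bundle}
Let $M$ be a manifold of dimension $n\ge 3$, and let $TM'$ be the bundle of non-zero tangent vectors, with local coordinates $(x^i,v^i)$. Write $\partial_i=\partial/\partial x^i$, $D_i=\partial/\partial v^i$ and $H=v^iD_i$. Let $\HH\subset TM'$ be a hypersurface invariant under positive scalings of $v$. A (local) \emph{defining function} is a smooth function $G$ on a conical open subset of $TM'$, positively homogeneous in $v$ of some real degree $k\ne1$, that vanishes exactly on $\HH$ and has $(D_iG)\neq0$. Put
$$p_i=D_iG,\qquad g_{ij}=D_iD_jG,\qquad \theta^i=dx^i,\qquad \alpha=p_i\theta^i.$$
We assume that the causal geometry is \emph{regular}: the matrix $(g_{ij})$ is invertible.

For columns $\xi,\eta$ of functions or one-forms, write $g(\xi,\eta)=g_{ij}\xi^i\eta^j$. A product of two one-forms, written without a wedge, is regarded as a quadratic form. Euler's identity gives
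\begin{equation}\label{euler}
p_iv^i=kG,\qquad g(v,\theta)=(k-1)\alpha.
\end{equation}
So at $(x,v)\in\HH$, the $g$-orthogonal complement $v^\perp\subset T_xM$ equals $\ker p$, the tangent space to the cone $\HH\cap T_xM$, and it contains $v$. It follows that the \emph{contact hyperplane} and the \emph{umbral bundle}
$$\Lambda=\{X\in T\HH\mid \alpha(X)=0\},\qquad E=v^\perp/\mathbb{R}v$$
do not depend on $G$. The form $g$ induces a non-degenerate metric $g_E$ on $E$, which has rank $n-2$.

\subsection{The spray}
The spray of $G$ is the vector field $V=v^i\partial_i+u^iD_i$ determined by the Euler--Lagrange equations $V(p_i)=\partial_iG$, that is, by
\begin{equation}\label{EL}
v^l\partial_lp_i+g_{il}u^l=\partial_iG.
\end{equation}
In coordinate-free terms, $\theta(V)=v$ and
\begin{equation}\label{Liealpha}
\Lie_V\alpha=dG.
\end{equation}
By \eqref{EL}, $u$ is homogeneous of degree two. The integral curves of $V$ in $\HH$ are the affinely parametrized null geodesics.

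\section{Ehresmann connection}
In a coordinate chart, define a matrix $U$, a column of one-forms $\phi$, and an operator $\nabla$ on columns of functions or one-forms, by
$$U^i_j=-\tfrac12D_ju^i,\qquad \phi=dv+U\theta,\qquad \nabla=\Lie_V+U.$$
The forms $\theta^i,\phi^i$ are a coframe.

\begin{lemma}\label{structure}
There is a matrix of functions $T$ such that
\begin{equation}\label{nabla}
\nabla v=0,\qquad \nabla\theta=\phi,\qquad \nabla\phi=T\theta.
\end{equation}
Moreover, for all columns $\xi,\eta$,
\begin{equation}\label{leibniz}
\Lie_V\big(g(\xi,\eta)\big)=g(\nabla\xi,\eta)+g(\xi,\nabla\eta).
\end{equation}
\end{lemma}

\begin{proof}
Homogeneity gives $Uv=-u$, which is $\nabla v=0$, and $\Lie_V\theta=dv$ gives $\nabla\theta=\phi$. Modulo the $\theta^i$ we have $\nabla\phi\equiv du+2U\,dv\equiv0$, which gives $T$. Applying $D_j$ to \eqref{EL} yields
\begin{equation}\label{gU}
2g_{il}U^l_j=V(g_{ij})+\partial_jp_i-\partial_ip_j.
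\end{equation}
The symmetric part of this is $V(g_{ij})=g_{il}U^l_j+g_{jl}U^l_i$, which is \eqref{leibniz}.
\end{proof}

\begin{lemma}\label{tangency}
We have
$$\phi(V)=0,\quad Tv=0,\quad g(v,\phi)=(k-1)\,dG,\quad V(G)=0,\quad g(v,T\theta)=0.$$
In particular $V$ is tangent to $\HH$, and $(\theta,\phi)$ maps $\Lambda$ isomorphically onto $v^\perp\oplus v^\perp$.
\end{lemma}

\begin{proof}
Evaluation on $V$ commutes with $\nabla$. So applying $\nabla$ twice to $\theta(V)=v$ gives the first two identities. Applying $\Lie_V$ to $g(v,\theta)=(k-1)\alpha$ gives the third. Evaluating the third on $V$ gives the fourth, and applying $\Lie_V$ to the third then gives the fifth. Finally, the equations $\alpha=dG=0$ of $\Lambda$ now read $g(v,\theta)=g(v,\phi)=0$.
\end{proof}

\section{Curvature}
\subsection{Tidal force}
Consider the quadratic forms
$$\GG_0=\tfrac12g(\theta,\theta),\qquad \GG_1=\Lie_V\GG_0,\qquad \GG_2=\Lie_V\GG_1,$$
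which are independent of the coordinates. Let $S$ be the symmetric part of the bilinear form $g(\xi,T\eta)$.

\begin{lemma}\label{square}
We have $S(v,\cdot)=0$ and
\begin{equation}\label{G12}
\GG_1=g(\theta,\phi),\qquad \GG_2=g(\phi,\phi)+S(\theta,\theta).
\end{equation}
\end{lemma}

\begin{proof}
The first claim follows from Lemma \ref{tangency}, and \eqref{G12} from Lemma \ref{structure}.
\end{proof}

There is only one way to write $\GG_2$ in the form $g(dv+U\theta,dv+U\theta)+S(\theta,\theta)$, since the terms in $dv^i\,dx^j$ determine $gU$, and hence $U$. Therefore the vector-valued form $\phi$ and the tensor $S$ are independent of the coordinates. For the same reason they are the Ehresmann connection and the \emph{tidal force tensor} of \cite[\S5.1]{HS}, where $S$ is defined by this decomposition.

\subsection{The tidal force as a critical value}
Fix a point of $\HH$ and a vector $\xi\in v^\perp$. The affine space
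$$\Lambda_\xi=\{X\in\Lambda\mid \theta(X)=\xi\}$$
of lifts of $\xi$ does not depend on $G$.

\begin{lemma}\label{critical}
For any real numbers $a,c$, the function $\GG_2+2a\GG_1+2c\GG_0$ on $\Lambda_\xi$ has exactly one critical value, namely
$$S(\xi,\xi)+(c-a^2)\,g(\xi,\xi).$$
\end{lemma}

\begin{proof}
By Lemma \ref{tangency}, $X\mapsto\eta=\phi(X)+a\xi$ is an affine bijection from $\Lambda_\xi$ to the vector space $v^\perp$. By \eqref{G12}, the function is $g(\eta,\eta)$ plus the stated constant. A quadratic form on a vector space is critical at the origin, and by Euler's identity it vanishes at every critical point.
\end{proof}

\section{Conformal transformations}
Let $\wh G$ be another defining function, of degree $\wh k\ne1$, and mark the objects built from it with a hat. At points of $\HH$ the covectors $d\wh G$ and $dG$ both have kernel $T\HH$. Hence
\begin{equation}\label{J}
\wh p_i=Jp_i,\qquad \partial_i\wh G=J\,\partial_iG\qquad\text{on $\HH$,}
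\end{equation}
where $J$ is a smooth, nowhere zero function on $\HH$, homogeneous of degree $\wh k-k$. When $\wh G$ is presented as $G$ times a conformal factor, $J$ is the restriction of that factor. Define a function $b$ on $\HH$ by
$$V(J)=-(\wh k-1)\,bJ.$$

\begin{lemma}\label{change}
On $\HH$ the Hessian $\wh g$ is non-degenerate, and
$$\wh g|_{v^\perp}=Jg|_{v^\perp},\qquad \wh V=V+bH,\qquad \wh V(J)=-(k-1)\,bJ.$$
\end{lemma}

\begin{proof}
Let $\xi,\eta\in v^\perp$. Differentiating $\wh p_i=Jp_i$ along $\xi^jD_j$, which is tangent to $\HH$, and contracting with $\eta^i$ gives the first identity. Since $\wh g(v,\cdot)=(\wh k-1)Jp\neq0$, a vector in the kernel of $\wh g$ lies in $v^\perp$, hence in $\mathbb{R}v$ by the first identity, and hence is zero.

The field $V+bH$ is tangent to $\HH$, has $\theta(V+bH)=v$, and satisfies
$$(V+bH)\,\wh p_i=J\,\partial_iG+\big(V(J)+(\wh k-1)bJ\big)p_i=\partial_i\wh G.$$
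These are the equations that determine $\wh V$. The last identity follows from $H(J)=(\wh k-k)J$.
\end{proof}

\subsection{Weyl tensor}
Since $S(v,\cdot)=0$, the tidal force descends to $E$. Let $S^\sharp$ be the endomorphism of $E$ given by $g_E(S^\sharp\xi,\eta)=S(\xi,\eta)$.

\begin{definition}
The \emph{Weyl tensor} is the endomorphism
$$W^\sharp=S^\sharp-\frac{\tr S^\sharp}{n-2}\Id_E.$$
\end{definition}

\begin{theorem}\label{weyl}
Any two defining functions of $\HH$ give the same Weyl tensor. More precisely,
\begin{equation}\label{law}
\wh S^\sharp=S^\sharp+\left(\tfrac14b^2-\tfrac12\wh V(b)\right)\Id_E.
\end{equation}
\end{theorem}

As in metric geometry, the position of the indices matters. The bilinear form $W=g_E(W^\sharp\cdot,\cdot)$ has the same weight as $g_E$, so that $\wh W=JW$, as one sees already for $\wh G=2G$. The invariance of $W^\sharp$ is what is established in \cite[\S6.1]{HS}.

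\begin{proof}
Pull all forms back to $\HH$. We have $\Lie_{bH}\theta=0$ and, since $U$ is homogeneous of degree one, $\Lie_{bH}\phi=b\phi+v\,db$. The $g_{ij}$ are homogeneous of degree $k-2$, so $\wh V=V+bH$ satisfies
$$\Lie_{\wh V}\GG_0=\GG_1+(k-2)b\,\GG_0,\qquad
\Lie_{\wh V}\GG_1=\GG_2+(k-1)b\,\GG_1+g(v,\theta)\,db.$$
The last term vanishes on $\Lambda$. Since $\wh V(J)=-(k-1)bJ$, it follows that on $\Lambda$,
$$\Lie_{\wh V}(J\GG_0)=J\GG_1-bJ\GG_0,\qquad \Lie_{\wh V}(J\GG_1)=J\GG_2.$$
By \eqref{Liealpha} for $\wh G$, the flow of $\wh V$ preserves $\Lambda$, so an identity between forms on $\Lambda$ may be differentiated along $\wh V$. Lemma \ref{change} gives the identity $\wh\GG_0=J\GG_0$ on $\Lambda$. Differentiating it twice,
$$\wh\GG_2=J\left(\GG_2-b\,\GG_1+\big(b^2-\wh V(b)\big)\GG_0\right)\qquad\text{on $\Lambda$.}$$
Now take the critical value of each side on $\Lambda_\xi$. Lemma \ref{critical}, applied to $\wh G$ on the left and to $G$ on the right, gives
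$$\wh S(\xi,\xi)=J\left(S(\xi,\xi)+\left(\tfrac14b^2-\tfrac12\wh V(b)\right)g(\xi,\xi)\right)$$
for all $\xi\in v^\perp$. Since $\wh g_E=Jg_E$, polarization gives \eqref{law}, and the trace-free parts agree.
\end{proof}

In particular, the tensors obtained from local defining functions fit together into one tensor on all of $\HH$.

\section{Raychaudhuri--Sachs equations}
Let $\ell$ be the tangent field of a congruence of affinely parametrized null geodesics on an open subset of $M$. Write $s$ for $\ell$ regarded as a section of $\HH$, so that $s_*\ell=V$, and evaluate all functions along $s$. Define an endomorphism $B$ of $TM$ by $s^*\phi=B\,dx$. By Lemma \ref{tangency} and $s^*dG=0$, $B$ annihilates $v$ and takes values in $v^\perp$. So it induces an endomorphism of $E$, which we decompose as
$$B_E=\rho+\sigma+\frac{\Theta}{n-2}\Id_E.$$
Here the \emph{rotation} $\rho$ is skew-adjoint, the \emph{shear} $\sigma$ is self-adjoint and trace-free, and $\Theta$ is the \emph{expansion}.

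\begin{theorem}\label{sachs}
The expansion is the divergence of $\ell$ for the metric $g_s=g(dx,dx)$, and
$$\ell(\Theta)=-\tr(\rho^2)-\tr(\sigma^2)-\frac{\Theta^2}{n-2}+\tr S^\sharp.$$
If the congruence is hypersurface orthogonal, meaning that $s^*(\alpha\wedge d\alpha)=0$, then $\rho=0$.
\end{theorem}

\begin{proof}
Each of $B$, $B^2$ and $T$ annihilates $v$ and takes values in $v^\perp$, so has the same trace on $TM$ as on $E$. Thus
$$\tr B=\Theta,\qquad \tr(B^2)=\tr(\rho^2)+\tr(\sigma^2)+\frac{\Theta^2}{n-2},\qquad \tr T=\tr S^\sharp,$$
the last because $S^\sharp$ is the self-adjoint part of the map that $T$ induces on $E$. By \eqref{G12}, $\Lie_\ell g_s=2g(dx,B\,dx)$, so the divergence of $\ell$ is $\tr B$. Pulling back \eqref{nabla} gives first $\Lie_\ell\,dx=(B-U)\,dx$, and then
$$\ell(B)+UB-BU+B^2=T.$$
The trace of this is the required equation.

The skew part of \eqref{gU} says that $d\alpha=g_{ij}\,\phi^i\wedge\theta^j$. In the hypersurface orthogonal case, $s^*d\alpha$ vanishes on $\ker s^*\alpha=v^\perp$. So $g(B\xi,\eta)$ is symmetric there, and $\rho=0$.
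\end{proof}

\subsection{The Lorentzian case}
\begin{theorem}
Suppose that $g$ is Lorentzian. Let $\gamma$ be a future complete null geodesic along which $\tr S^\sharp\le0$. If $\gamma$ belongs to a hypersurface orthogonal congruence defined on a neighborhood of $\gamma$, then $\Theta\ge0$ at every point of $\gamma$.
\end{theorem}

\begin{proof}
The metric $g_E$ is definite, so $\tr(\sigma^2)\ge0$. Theorem \ref{sachs} gives $\Theta'\le-\Theta^2/(n-2)$ with respect to the affine parameter $t$. If $\Theta(t_0)<0$, then $\Theta$ stays negative for $t\ge t_0$, while $(1/\Theta)'\ge1/(n-2)$. The negative function $1/\Theta$ would then reach zero by the time $t_0+(n-2)/|\Theta(t_0)|$, which is impossible.
\end{proof}

\appendix
\section{Notational conventions}
The following dictionary is for comparison with \cite{HS}.
\begin{itemize}
\item The tensor $g_h$ there is $2\GG_0$, and the connection $P$ is $\phi^i\otimes D_i$. The second equation of \eqref{G12} reads $\frac12\Lie_V^2g_h=g_v(P\cdot,P\cdot)+S$.
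\item The umbral bundle there is the quotient of $\Lambda$ by $V$ and the vertical vectors. The form $\theta$ identifies it with $v^\perp/\mathbb{R}v$.
\item The symbols $\wh k$, $\ell$, $B$ and $\Theta$ correspond to $p$, $k$, $P_s$ and $\theta$ there.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{AZ} A. Agrachev and I. Zelenko, \emph{Geometry of Jacobi curves. I}, J. Dynam. Control Systems \textbf{8} (2002), 93--140.

\bibitem{AD} J. C. \'Alvarez Paiva and C. E. Dur\'an, \emph{Geometric invariants of fanning curves}, Adv. in Appl. Math. \textbf{42} (2009), 290--312; arXiv:math/0502481.

\bibitem{HS} J. Holland and G. Sparling, \emph{Causal geometries, null geodesics, and gravity}, arXiv:1106.5254 (2011).

\bibitem{IJM} M. Inagaki, M. \'A. Javaloyes and P. Mar\c{c}al, \emph{Null flag curvature of anisotropically conformal pseudo-Finsler metrics}, arXiv:2611.21002 (2026).

\bibitem{JS} M. \'A. Javaloyes and B. L. Soares, \emph{Anisotropic conformal invariance of lightlike geodesics in pseudo-Finsler manifolds}, arXiv:2006.14959 (2020).

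\bibitem{Makhmali} O. Makhmali, \emph{Differential geometric aspects of causal structures}, SIGMA \textbf{14} (2018), 080; arXiv:1704.02542.

\bibitem{Minguzzi} E. Minguzzi, \emph{Raychaudhuri equation and singularity theorems in Finsler spacetimes}, Class. Quantum Grav. \textbf{32} (2015), 185008; arXiv:1502.02313.

\bibitem{Penrose} R. Penrose, \emph{Gravitational collapse and space-time singularities}, Phys. Rev. Lett. \textbf{14} (1965), 57--59.

\bibitem{Raychaudhuri} A. Raychaudhuri, \emph{Relativistic cosmology. I}, Phys. Rev. \textbf{98} (1955), 1123--1126.

\bibitem{Sachs} R. K. Sachs, \emph{Gravitational waves in general relativity. VI. The outgoing radiation condition}, Proc. Roy. Soc. London Ser. A \textbf{264} (1961), 309--338.

\bibitem{Sarlet} W. Sarlet, \emph{The Helmholtz conditions revisited. A new approach to the inverse problem of Lagrangian dynamics}, J. Phys. A \textbf{15} (1982), 1503--1517.

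\bibitem{Weyl} H. Weyl, \emph{Reine Infinitesimalgeometrie}, Math. Z. \textbf{2} (1918), 384--411.

\bibitem{Wilczynski} E. J. Wilczynski, \emph{Projective differential geometry of curves and ruled surfaces}, Teubner, Leipzig, 1906.

\end{thebibliography}

\end{document}
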